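# The Cost of Sharing Feedback between Power Control and Retransmissions in Block Fading Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper considers a block fading Gaussian channel whose receiver returns one of $F$ symbols per slot, and on which every packet must be decoded within $M$ slots of its first use. It determines how fast the best throughput, over all protocols and all codes, approaches the ergodic capacity with $F$-level power control. For every $F\ge3$ the gap is of order exactly $1/M$. For $F=2$ it lies between the orders $1/M$ and $(\ln M)/M$.

The protocol that attains $1/M$ sends no acknowledgments. Its receiver moves one quantizer threshold by tiny amounts, and so steers the mutual information collected for the oldest data onto the size of that data. The converse covers superposition, coding across packets, and feedback that depends on the channel outputs.

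The slow convergence is caused by power control. Under a per-slot power limit the gap is governed by $F^{-\lceil M/2\rceil}$. No code has a better exponent, and this exponent is attained in two limiting regimes.

## I. Introduction

A fading link has two uses for a few feedback bits. They can report that a packet has been decoded, as in hybrid automatic repeat request (HARQ) [2]. They can also carry the channel state information (CSI) needed for power control [3]. Tuninetti [1] asked how the same bits should serve both tasks. She proposed protocols that do so and bounded their throughput by the ergodic capacity with quantized CSI. The present paper determines how much of the distance to that bound is unavoidable.

### A. A Motivating Example

Suppose the receiver always reports the best of $F$ power levels. The mutual information collected in $M$ slots then has the ideal mean, but the transmitter knows it only to within about $\sqrt M$. A packet sized with that margin loses about $M^{-1/2}$ per slot.

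Reserving one symbol for an acknowledgment reduces this loss to the order $1/M$. However, only $F-1$ power levels remain, which costs a constant. A compromise is to suspend power control for $O(\ln M)$ slots and report how much information is missing. This costs $(\ln M)/M$.

It is not evident that the logarithm can be removed. Nor is it evident that $1/M$ is a barrier, because packets that share slots need not waste a whole slot each.

### B. Past Work

The throughput of HARQ was analyzed in [2], and the ergodic capacity with quantized CSI in [3]. At constant power, Wu and Jindal [4] used a Gaussian approximation to estimate the gap to ergodic capacity. They obtained $M^{-1/2}$ without HARQ and $1/M$ with it.

Later protocols vary the retransmission length [5], share slots among packets [6], or encode old and new packets jointly [7], [8]. Trillingsgaard and Popovski [8] also prove a converse for a class of such protocols with delayed CSI. Layered coding with quantized CSI over one block is treated in [9], and streaming without CSI in [10]. To my knowledge, none of these works finds the order of the gap over all codes with a finite feedback alphabet.

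Several ideas below have precedents:

- Slot sharing and joint encoding come from [5]–[8].
- The quadratic cost of perturbing an optimal power policy is familiar from Berry and Gallager [11].
- The converses are guided by the abrupt fall in estimation error when a good code becomes decodable [12], and one uses a coupling in the style of Marton [13].
- Appendix D uses a zooming quantizer, as in [14].

### C. Contributions

1. A protocol is constructed that comes within $O(1/M)$ of the ergodic capacity for every $F\ge3$. It reserves no feedback for retransmission control.
2. For every $F\ge2$, no code comes within $o(1/M)$.
3. Under a per-slot power limit, a converse with exponent $\frac12\ln F$ per slot of delay is proved. It is shown to be tight at high SNR, and for large $F$ when deep fades are rare.

### D. Paper Organization

Section II gives the model and Section III the tools. Section IV proves the main result. Section V treats the per-slot power limit, and Section VI concludes.

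## II. System Model and Performance Metric

Rates are in nats, and $[x]^+=\max\{x,0\}$. The letters $c,K$ denote positive constants that may change from line to line. They do not depend on the deadline, the horizon or the slot length.

In slot $t$ the receiver observes
$$Y_t=\sqrt{\gamma_t}\,X_t+Z_t\in\mathbb C^L,$$
where $Z_t$ is white proper complex Gaussian noise of unit variance. The gains are iid with law $\mu$, and the receiver knows $\gamma_t$ at the start of slot $t$. We assume that $\mu$ has a finite second moment and a bounded continuous density that is positive on $(0,\infty)$. Rayleigh, Rician and log-normal fading qualify.

A *protocol* with horizon $T$ operates as follows.

1. The data $W$ are at most $\kappa L$ independent fair bits, divided into $o(L)$ packets of arbitrary lengths.
2. At the start of slot $t$ the receiver feeds back $B_t\in\{0,\dots,F-1\}$, an arbitrary function of $(\gamma^t,Y^{t-1})$.
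3. Depending on $B^t$, the transmitter *opens* any set of new packets. It sends $X_t=x_t(W,B^t)$, with $\|X_t\|^2\le\kappa L$. This vector depends on $W$ only through the packets opened so far.
4. Each packet opened in slot $t$ is delivered or dropped by the end of slot $\min\{t+M-1,T\}$.

A *scheme* is a sequence of protocols with $L\to\infty$, and with $T,\kappa$ arbitrary but fixed. All delivered packets must be correct *with high probability*, meaning with probability tending to one as $L\to\infty$. If $R$ is the number of delivered nats divided by $L$, the throughput is $\liminf_L\mathbb E[R]/T$.

Let $\eta_{M,F}$ be the supremum of the throughput under the long-term constraint $\sum_t\mathbb E\|X_t\|^2\le TLP$. Let $\eta^{\rm st}_{M,F}$ be the supremum under the short-term constraint $\|X_t\|^2\le LP$. Both are nondecreasing in $M$. Repeating a scheme preserves its throughput, so in a converse $T$ may be taken to be a multiple of any given integer.

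The model contains the protocols of [1], end-of-slot acknowledgments, layered coding and cross-packet coding.

## III. Throughput Evaluation

### A. Ergodic capacity with partial CSI

For a multiplier $\lambda>0$ and power levels $\mathbf p=(p_0,\dots,p_{F-1})$, put
$$\psi(\gamma,p)=\ln(1+\gamma p)-\lambda p,\qquad h(\mathbf p)=\mathbb E\max_f\psi(\gamma,p_f),\qquad V_F(\lambda)=\sup_{\mathbf p}h(\mathbf p).$$
The ergodic capacity with $F$-level CSI [1], [3], with time sharing allowed, is
$$\eta_{\infty,F}=\min_{\lambda>0}\{V_F(\lambda)+\lambda P\}.\tag{1}$$
In particular, $\eta_{\infty,1}=\mathbb E\ln(1+\gamma P)$.

Fix a minimizing $\lambda$ and write $V=V_F(\lambda)$. The *cell* of $p_f$ is the set of gains for which $p_f$ is the best level. An *optimal quantizer* is a maximizer of $h$ together with its cells. The subdifferential of $V_F$ is the convex hull of the negated mean powers of the optimal quantizers (Danskin's theorem). Hence two of them, possibly equal, have mean powers $P_-\le P\le P_+$.

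**Lemma 1.** Let $F\ge2$. Optimal quantizers exist, and there is $\epsilon_0>0$ with the following property. Call $\mathbf p$ *regular* if $h(\mathbf p)\ge V-\epsilon_0$. The levels of a regular $\mathbf p$ are at most $1/\epsilon_0$ and at least $\epsilon_0$ apart. Its cells are intervals of probability at least $\epsilon_0$, ordered as the levels. If $\Theta$ is its set of thresholds and $\gamma$ is outside the cell of $p_f$, then
$$\max_{f'}\psi(\gamma,p_{f'})-\psi(\gamma,p_f)\ge c\min\{1,\operatorname{dist}(\gamma,\Theta)\}.\tag{2}$$

*Proof.* See Appendix A. ∎

### B. A sufficient condition for decoding

In the protocols constructed below, the feedback depends only on the gains. A *piece* is a fraction $a$ of a slot, filled with a codeword drawn uniformly from the sphere of power $p$. The codeword is drawn independently for each value of a specified set of packets, which the piece is said to *encode*. The *information* of the piece is $a\ln(1+\gamma p)$. The *size* of a packet is its number of nats divided by $L$.

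**Lemma 2.** Consider pieces that encode only a given collection of packets and packets already known. The collection can be decoded from them if each nonempty subcollection has total size less than the information of the pieces that encode at least one of its members.

This is the standard joint-typicality bound for several messages; see [7], [8] for its use in HARQ. Shrinking all packets by a factor arbitrarily close to one also covers equality. Over a finite horizon our protocols use finitely many sizes, so finitely many packets suffice.

### C. Where throughput is lost

Consider an arbitrary scheme, and let $\pi_t$ be the posterior of $W$ given $(\gamma^t,Y^t)$. Put
$$p_t=\frac{\|X_t\|^2}{L},\qquad C_t=\ln(1+\gamma_tp_t),\qquad \imath_t=\frac1L\ln\frac{\pi_t(W)}{\pi_{t-1}(W)}.$$
If a set $\hat S$ of data values is determined by $(\gamma^t,Y^t)$, conditioning on these observations gives
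$$\Pr\big[W\in\hat S,\ \pi_t(\hat S)<e^{-\sqrt L}\big]\le e^{-\sqrt L}.\tag{3}$$

**Lemma 3.** Fix $\epsilon\in(0,1]$. There are random losses $\ell_t\ge0$ such that
$$\mathbb E[R]+\sum_t\mathbb E\ell_t\le\sum_t\mathbb EC_t+o(1).\tag{4}$$
There are also estimates $\hat X_t$, known to the receiver by the end of slot $\min\{t+M-1,T\}$, such that with high probability, for all $t$:

- $|\imath_t-C_t|\le\ell_t+o(1)$;
- if $\ell_t\le\epsilon^2/100$, then $\gamma_t\|X_t-\hat X_t\|^2\le4\epsilon L$.

*Proof.* See Appendix B. ∎

An efficient scheme must therefore extract almost all of $C_t$, and must also resolve $X_t$ by the deadline. The next lemma will show that, for a given feedback sequence, few gain vectors allow both.

Take a window of consecutive slots, renumbered from 1. Let $\omega$ collect $W$, all noise vectors, and the gains before the window. The gains in the window are independent of $\omega$. Given $\omega$, the feedback $B^t$ is a function of $\gamma^t$.

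Now freeze $\omega$ and a feedback sequence $b$ for the window, and treat the amplitudes $g_u=\sqrt{\gamma_u}$ as free variables. With $D_u(w)=x_u(W,b^u)-x_u(w,b^u)$, define
$$\Lambda_u(w)=e^{\|Z_u\|^2-\|Z_u+g_uD_u(w)\|^2},\qquad I_t(g)=-\frac1L\ln\sum_w\pi_0(w)\prod_{u\le t}\Lambda_u(w).\tag{5}$$
Let $\pi_t$ be the distribution proportional to the summand. At the actual gains and feedback it is the posterior, and $I_t=\imath_1+\dots+\imath_t$.

**Lemma 4.** If $\pi_t(S)\ge e^{-\sqrt L}$ at $g$, then for every $v$
$$I_t(g+v)\le I_t(g)+L^{-1/2}+\sum_{u\le t}(\alpha_uv_u+\beta_uv_u^2).\tag{6}$$
Here $\alpha_u$ and $\beta_u$ are the means of $\frac2L\operatorname{Re}\langle D_u,Z_u+g_uD_u\rangle$ and $\frac1L\|D_u\|^2$ under $\pi_t(\cdot\mid S)$. If $\|Z_u\|\le2\sqrt L$, and $\|D_u\|\le r\sqrt L$ on $S$, then
$$|\alpha_u|\le2r(2+g_ur),\qquad\beta_u\le r^2.\tag{7}$$

*Proof.* Expanding the square in (5) gives
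$$I_t(g+v)-I_t(g)=-\frac1L\ln\mathbb E_{\pi_t}\exp\Big(-\sum_{u\le t}\big[2v_u\operatorname{Re}\langle D_u,Z_u+g_uD_u\rangle+v_u^2\|D_u\|^2\big]\Big).$$
Restrict the expectation to $S$ and apply Jensen's inequality. The bounds (7) follow from Cauchy–Schwarz. ∎

## IV. Main Result: Throughput with Power Control

**Theorem 5.** Fix $P>0$ and $F\ge2$. There are $c,K>0$ such that, for all $M\ge2$,
$$\frac cM\le\eta_{\infty,F}-\eta_{M,F}\le\frac{K\ln M}{M}.$$
If $F\ge3$, or if $F=2$ and every optimal quantizer has two positive levels, then
$$\frac cM\le\eta_{\infty,F}-\eta_{M,F}\le\frac KM.$$

*Remarks:*

1. For $F\ge3$, the least delay that brings the throughput within $\Delta$ of $\eta_{\infty,F}$ is of order $1/\Delta$.
2. In the protocols of [1], every nonzero symbol ends the current packet. All slots of a long packet except the last are thus sent at powers fixed in advance. The protocol below combines long packets with power control in every slot.
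3. Optimal levels are distinct, so a logarithmic factor remains undetermined only when $F=2$ and on–off transmission is optimal.

The rest of this section proves the theorem. By monotonicity in $M$ it suffices to treat large $M$.

### A. Protocol description and throughput evaluation

Fix an optimal quantizer whose two largest levels $p<p'$ are positive. Call their symbols *low* and *high*, and let $\theta$ be the threshold between them. Put $C(\gamma)=\ln(1+\gamma p)$, and fix $w_0>0$ with $\theta-w_0$ in the low cell. For large $k$ define
$$w_i=2^{-i}w_0,\qquad m_i=\lceil k/i^2\rceil,\qquad r_i=C(\theta-w_i),\qquad i=1,\dots,N,$$
where $N$ is the largest index with $w_N\ge k^{-2/5}$. Then $N=O(\ln k)$ and $n=\sum_im_i\le2k$.

**Frames.** A frame consists of a *bulk phase* of $K_0k$ slots, followed by a *steering phase* with stages of $m_1,\dots,m_N$ slots. The protocol runs for $k$ frames, preceded by one extra steering phase.

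The receiver reports the cell of the gain. In stage $i$, however, it replaces $\theta$ by a threshold $\theta_i$ with $|\theta_i-\theta|\le k^{-9/20}$. In the extra phase $\theta_i=\theta$. The transmitter uses the reported level.

**Data.** Batch $j$ contains three kinds of packets.

- A *head*, of size $2n\,\mathbb E\ln(1+\gamma p')$, is opened when the steering phase preceding frame $j$ begins.
- One *rider* is opened in each low slot of that phase. Its size is $r_i$ in stage $i$.
- A *tail* is opened when frame $j$ begins. Its size is $R_0$, plus $\ln(1+\theta p')$ for each high slot of that phase.

**Transmission.** Each slot is one piece.

- Bulk slots of frame $j$ encode batch $j$.
- A low steering slot of frame $j$ encodes batch $j$ together with its own rider, which belongs to batch $j+1$.
- The other steering slots of frame $j$ encode the head of batch $j+1$.

The extra phase acts as the steering phase of a frame 0 whose batch is empty. Batch $j$ is decoded at the end of frame $j$, so the delay is at most $(K_0+4)k$.

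**Decoding.** In a low steering slot of frame $j$, credit $\min\{C(\gamma),r_i\}$ to the rider and the *excess* $[C(\gamma)-r_i]^+$ to batch $j$. Credit the information of any other slot to what it encodes. Let $z$ be the size of batch $j$ minus everything credited to it before the steering phase of frame $j$.

Suppose that batch $j-1$ is known, that the head's own credit is at most its size, and that the excess collected in frame $j$ is at least $z$. Apply Lemma 2 to batch $j$ together with the riders of frame $j$ whose slots have $C(\gamma)\ge r_i$.

A subcollection consisting only of these riders passes the test. Any other subcollection is encoded in all bulk slots of frame $j$ and in all slots of these riders. No packet of batch $j$ has an individual credit above its size. The size of the subcollection minus its information is therefore at most $z$ minus the excess, which is not positive. Hence batch $j$ is decoded.

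**Steering.** Let $G_i$ be the mean total excess of stage $i$ when $\theta_i=\theta$. Let $z^\circ$ be the value that $z$ would take, for the same gains, if all thresholds were $\theta$. Choose $R_0$ so that $\mathbb Ez^\circ=\sum_iG_i-1$. This gives $R_0\ge0$ once the constant $K_0$ is large enough.

The receiver starts from $x_0=z+1-\sum_iG_i$. In stage $i$ it chooses $\theta_i$ to solve
$$m_i\int_\theta^{\theta_i}\big(C(\gamma)-r_i\big)\,d\mu(\gamma)=x_{i-1}.\tag{8}$$
After the stage it sets
$$x_i=x_{i-1}+G_i-(\text{excess collected in stage }i).$$
The total excess is then $z+1-x_N$. If $|x_N|\le1$, the excess suffices and at most 2 units of information are wasted.

In the permitted range of $\theta_i$, the integrand in (8) is at least $cw_i$. So (8) has a permitted solution whenever $|x_{i-1}|\le c\,m_iw_ik^{-9/20}$, and any permitted solution satisfies
$$|\theta_i-\theta|\le\frac{K|x_{i-1}|}{m_iw_i}.\tag{9}$$
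If there is no permitted solution, the protocol *fails*. The receiver then uses $\theta$ for the rest of the horizon, and later values of $x_i$ are defined to be zero.

**Steering errors.** With $m_0=k$, we claim that for $0\le i\le N$
$$\mathbb Ex_i^2\le Km_iw_i^3,\qquad\Pr\Big[|x_i|>k^{1/50}\sqrt{m_iw_i^3}\Big]\le e^{-k^c}.\tag{10}$$

For $i\ge1$, equation (8) makes $x_i$, given the past, a centered sum of $m_i$ iid terms. Before centering, each term is at most $Kw_i$ and is nonzero with probability at most $Kw_i$. Since $m_iw_i\ge k^{1/2}$, Bernstein's inequality gives (10).

For $i=0$, write $x_0=(z^\circ-\mathbb Ez^\circ)+(z-z^\circ)$. The first part is a centered sum of $O(k)$ independent terms with bounded exponential moments.

For the second part, a slot of the preceding steering phase changes $z$ by $[r_i-C(\gamma)]^+$ if it is low. If it is high, the change is $\ln(1+\theta p')-\ln(1+\gamma p')$. Both are $O(k^{-9/20})$ when $|\gamma-\theta|\le k^{-9/20}$, which is the reason for the variable part of the tail. Thus $|z-z^\circ|$ is at most $Kk^{-9/20}$ times a binomial count of mean $O(k^{11/20})$. This proves (10) for $i=0$.

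For large $k$,
$$k^{1/50}\sqrt{m_{i-1}w_{i-1}^3}\le c\,m_iw_ik^{-9/20},\qquad k^{1/50}\sqrt{m_Nw_N^3}\le Kk^{1/50-1/10}\le1.$$
Also, a head's own credit exceeds its size with probability at most $e^{-ck}$. By a union bound, all $k$ batches are decoded, each with waste at most 2, except with probability $e^{-k^c}$.

**Throughput.** The first and last steering phases lose $O(k)$ in expectation. The exceptional event contributes a negligible amount, by Cauchy–Schwarz. Hence
$$\mathbb E[R]\ge\sum_t\mathbb EC_t-Kk.$$

Moving the threshold lowers $\mathbb E\psi$ by at most $K(\theta_i-\theta)^2$ per slot. By (9) and (10), the expected loss per frame is at most
$$K\sum_{i=1}^N\frac{m_{i-1}w_{i-1}^3}{m_iw_i^2}\le K\sum_{i=1}^Nw_i\le K.\tag{11}$$
This sum converges because narrowing a stage reduces the variance of its excess as $w_i^3$, while the cost of steering grows only as $w_i^{-2}$. Since $T$ is of order $k^2$,
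$$\text{throughput}-\lambda\cdot(\text{mean power})\ge V-K/k.\tag{12}$$

**Power constraint.** Steering changes the expected sum of the powers in a frame by at most
$$K\sum_im_i\,\mathbb E|\theta_i-\theta|\le K\sum_i\sqrt{m_iw_i}\le K\sqrt k.$$
To offset this, multiply the levels in the bulk phase by $1+s$, with $s=\pm A/\sqrt k$, keeping the cells. All estimates above are uniform for $|s|\le1/2$.

The mean of $\psi$ is smooth in $s$ and maximal at $s=0$, so the scaling costs at most $KA^2$ per frame. Thus (12) persists with a larger constant. For a large enough constant $A$, the sign of $s$ decides whether the mean power is above or below that of the quantizer.

Apply this with $s<0$ to the quantizer of power $P_-$, and with $s>0$ to that of power $P_+$. Time-share the two schemes so that the mean power approaches $P$ from below. By (1) and (12), $\eta_{M,F}\ge\eta_{\infty,F}-K/M$.

### B. A protocol for any optimal quantizer

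Let $\bar C$ be the mean information per slot of an optimal quantizer, and put $d=K_1\sqrt{k\ln k}$. A frame has $\lceil\log_2(2d+2)\rceil$ silent slots followed by $k$ slots of ordinary power control. The protocol runs for $k$ frames.

Let $S_j$ be the information in frame $j$. For a large constant $K_1$, we have $|S_j-k\bar C|\le d$ for all $j$, except with probability $k^{-4}$.

Packet $j$ has size $(1-a_j)k\bar C+d$ and receives the share $1-a_j$ of each active slot of frame $j$, with $a_1=0$. Its remaining deficit $z_j$ lies in $[0,2d]$. The receiver sends $\lceil z_j\rceil$ during the next silent slots. The packet then receives the share
$$a_{j+1}=\frac{\lceil z_j\rceil}{k\bar C-d}$$
of each active slot of frame $j+1$. This decodes it with waste at most $1+Kd^2/k=O(\ln k)$.

The throughput is at least $\bar C-K(\ln k)/k$, the delay is $O(k)$, and the mean power is at most that of the quantizer. Time sharing between the quantizers of powers $P_\pm$ proves the upper bound $K(\ln M)/M$.

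### C. Throughput upper bound

Suppose a scheme has gap less than $\sigma/(2M)$. We derive a contradiction for large $M$. Small constants $a,\epsilon,\zeta,\sigma$ will be chosen in that order.

**Step 1: a window with small loss.** Define
$$e_t=V-\mathbb E[\psi(\gamma_t,p_t)\mid W,Z^T,\gamma^{t-1}].$$
Under this conditioning, $B_t$ is a function of $\gamma_t$. It selects one of $F$ levels $\mathbf p_t$ that are determined by $(W,B^{t-1})$. Hence $e_t$ equals $V-h(\mathbf p_t)$ plus the mean penalty for selecting a level other than the best. In particular, $e_t\ge0$.

The power constraint and (1) give $\sum_t\mathbb EC_t\le T\eta_{\infty,F}-\sum_t\mathbb Ee_t$. By (4), for large $L$ some window of $2M$ slots satisfies
$$\sum_{t=1}^{2M}\mathbb E(e_t+\ell_t)\le\sigma.\tag{13}$$

Let the *reference cells* $\Gamma_{t,f}$ be the cells of $\mathbf p_t$ if it is regular, and those of a fixed optimal quantizer otherwise. They depend only on $(\omega,B^{t-1})$. For a gain vector $x$, let $q(x)$ be the feedback sequence obtained by always reporting the reference cell. It also depends on $\omega$.

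The weighted probability of a misreport satisfies
$$d_t:=\mathbb E\big[(1+\gamma_t)1\{\gamma_t\notin\Gamma_{t,B_t}\}\mid\omega,\gamma^{t-1}\big]\le K\sqrt{e_t}.\tag{14}$$
This is trivial if $e_t>\epsilon_0$. Otherwise $\mathbf p_t$ is regular, and we split the misreported gains by their distance to the thresholds.

- Those within $\sqrt{e_t}$ have probability at most $K\sqrt{e_t}$, because the density is bounded.
- Those at distance between $\sqrt{e_t}$ and 1 have probability at most $K\sqrt{e_t}$, by (2).
- The rest have probability at most $Ke_t$, by (2).

In the first two cases $\gamma_t$ is bounded. In the third, Cauchy–Schwarz completes the proof of (14).

**Step 2: gains that explain the feedback.** Given the past, let $A_f$ be the set of gains reported as $f$ in slot $t$. Given also $B_t=f$, draw $\tilde\gamma_t$ from $\mu(\cdot\mid\Gamma_{t,f})$, maximally coupled with $\gamma_t$. By induction, $q(\tilde\gamma)=B$.

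Define
$$\rho(\gamma,x)=\sum_{t=1}^{2M}(2+\gamma_t+x_t)\,1\{\gamma_t\ne x_t\}.$$
The conditional mean of the $t$-th term of $\rho(\gamma,\tilde\gamma)$ is
$$\sum_f\int(1+\gamma)\Big|1_{A_f}-\frac{\mu(A_f)}{\mu(\Gamma_{t,f})}1_{\Gamma_{t,f}}\Big|\,d\mu\le Kd_t.$$
Given the whole past, $\tilde\gamma_t$ has density $\mu(A_f)/\mu(\Gamma_{t,f})$ on $\Gamma_{t,f}$ with respect to $\mu$. Its $\chi^2$-divergence from $\mu$ is therefore at most $Kd_t^2$. Using (13), (14), Cauchy–Schwarz, and the chain rule and convexity of relative entropy, we obtain
$$\mathbb E\rho(\gamma,\tilde\gamma)\le K\sqrt{\sigma M},\qquad D\big(P_{\omega,\tilde\gamma}\,\|\,P_\omega\times\mu^{2M}\big)\le K\sigma.\tag{15}$$

**Step 3: good gain vectors.** For frozen $(\omega,b)$, let $p_u$ be the resulting powers and put $C_u(\gamma)=\ln(1+\gamma p_u)$. Call a gain vector $\gamma$ *good* for $(\omega,b)$ if the following hold.

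1. All level vectors along $b$ are regular, and $\|Z_u\|\le2\sqrt L$ for all $u$.
2. $|I_{2M}-\sum_uC_u(\gamma_u)|\le1$.
3. $\pi_{2M}(S)\ge e^{-\sqrt L}$. Here $S$ consists of the $w$ with $\|D_u(w)\|\le2\sqrt{L/\epsilon_0}$ for all $u$, and $\|D_u(w)\|\le4\sqrt{\epsilon L}$ for all $u\le M$ with $\gamma_u\ge1$.

By (13), we have $\sum_u\ell_u\le\epsilon^2/100$ and $\max_ue_u\le\epsilon_0$, except with probability $K\sigma/\epsilon^2$. On this event, conditions 1 and 2 hold at the actual gains with high probability, by Lemma 3.

For condition 3, let $\hat S$ consist of the $w$ whose codewords have powers at most $1/\epsilon_0$ in all slots, and lie within $2\sqrt{\epsilon L}$ of $\hat X_u$ for $u\le M$ with $\gamma_u\ge1$. The receiver knows $\hat S$ at the end of the window. Lemma 3 gives $W\in\hat S$, and then $\hat S\subseteq S$. Condition 3 follows from (3).

Let $\mathcal N$ be the set of $(\omega,x)$ for which some $\gamma$ with $\rho(\gamma,x)\le\zeta\sqrt M$ is good for $(\omega,q(x))$. It is a projection of a Borel set, hence universally measurable. Take $\sigma$ small in terms of $\epsilon$ and $\zeta$. Then (15), Markov's inequality and Pinsker's inequality give
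$$(P_\omega\times\mu^{2M})(\mathcal N)\ge0.9.\tag{16}$$

**Step 4: a shift that the feedback does not see.** Fix a unit interval $J\subset[1,\infty)$ that lies in the top cell of every regular quantizer. Lemma 1 guarantees that one exists. Let $U\in[0,1]$ be the quantile of a point of $J$ under $\mu(\cdot\mid J)$.

Define $\tau$ to act on each of the first $M$ coordinates that lies in $J$ by
$$U\mapsto U+\frac a{\sqrt M}\,U(1-U),$$
and to fix all other coordinates. Then $q(\tau x)=q(x)$.

Each coordinate's density changes by a factor $1+O(a/\sqrt M)$. The image of $\mu^{2M}$ is therefore within relative entropy $Ka^2$ of $\mu^{2M}$. Choose $a$ so that their total variation distance is at most $0.1$.

By Chebyshev's inequality, there is $c_1>0$ such that, for large $M$,
$$\sum_{u\le M}\big(\sqrt{(\tau x)_u}-\sqrt{x_u}\big)\ge c_1\sqrt M\tag{17}$$
with probability at least $0.9$. Each term in this sum lies in $[0,K/\sqrt M]$. Together with (16), this yields a pair $(\omega,x)$ that satisfies (17) and has both $(\omega,x)$ and $(\omega,\tau x)$ in $\mathcal N$.

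Let $\gamma,\gamma'$ be the corresponding good vectors. They are good for the same $(\omega,b)$. Put $v_u=\sqrt{\gamma'_u}-\sqrt{\gamma_u}$. Lemma 4 at $\gamma$, and condition 2 at both vectors, give
$$\sum_u\big[C_u(\gamma'_u)-C_u(\gamma_u)-\alpha_uv_u-\beta_uv_u^2\big]\le3.\tag{18}$$

First consider the slots where $\gamma_u\ne x_u$ or $\gamma'_u\ne(\tau x)_u$. There are at most $\zeta\sqrt M$ of them. By (7), each term of (18) is at least $-K(1+\gamma_u+\gamma'_u)$. By the definition of $\rho$, these terms total at least $-K\zeta\sqrt M$.

In any other slot, $v_u=0$ unless $u\le M$ and $x_u\in J$. In that case $v_u\ge0$, and $p_u$ is the top level, so $p_u\in[\epsilon_0,1/\epsilon_0]$. Therefore $C_u(\gamma'_u)-C_u(\gamma_u)\ge c_0v_u$ for a constant $c_0>0$. By (7), $|\alpha_u|+\beta_uv_u\le K\sqrt\epsilon$. Choose $\epsilon$ to make this at most $c_0/2$.

By (17), the left side of (18) is now at least
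$$\frac{c_0}2\big(c_1\sqrt M-K\big)-K\zeta\sqrt M.$$
For small $\zeta$ and large $M$ this exceeds 3, a contradiction. Theorem 5 is proved. ∎

## V. Throughput without Power Control

Under the short-term constraint the feedback is not needed for power control, and the behavior is very different. Write $\Delta^{\rm st}_{M,F}=\eta_{\infty,1}-\eta^{\rm st}_{M,F}$.

**Theorem 6.**

(a) For each integer $n\ge1$ there is $c_n>0$, depending only on $n,\mu,P$, such that for all $M$ and $F$
$$\Delta^{\rm st}_{M,F}\ge\frac{c_n}M\,F^{-(1+1/n)\lceil M/2\rceil}.$$

(b) Suppose all moments of $1/\gamma$ are finite. Then, for each fixed $M$,
$$\Delta^{\rm st}_{M,F}=F^{-\lceil M/2\rceil+o(1)}\qquad(F\to\infty).$$

(c) For each $F\ge2$, the lower and upper limits of $-\frac1M\ln\Delta^{\rm st}_{M,F}$ as $M\to\infty$ lie in $(0,\frac12\ln F]$. Both tend to $\frac12\ln F$ as $P\to\infty$.

*Proof.* Appendix C proves (a), and hence the converse halves of (b) and (c). Appendix D gives the protocols. ∎

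*Remarks:*

1. The factor one half reflects two constraints. A batch opened over $m$ slots has about $M-m$ slots left in which to be completed. Also, each batch needs its own description, and only $m$ feedback symbols per batch are available.
2. Rayleigh fading is covered by (a) and (c), but not by (b). Log-normal fading is covered by all three.

## VI. Conclusions and Future Work

When the same feedback must support power control and a decoding deadline, the throughput gap is at least of order $1/M$ for every code. With three or more feedback symbols, this order is attained without acknowledgments. Under a per-slot power limit the gap is exponentially small, so the $1/M$ term is the price of sharing the feedback.

For one-bit on–off control the bounds still differ by a factor $\ln M$. The steering protocol needs a cell of positive power that is bounded above, and an on–off quantizer has none. The constant multiplying $1/M$, and the exact exponent in Theorem 6(c) at finite SNR, also remain open.

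## Appendix A: Proof of Lemma 1

We have $\psi\le[\ln(\gamma/\lambda)]^+$. By Fatou's lemma, $h$ is upper semicontinuous on the compact set $[0,\infty]^F$, so its supremum is attained.

Adding a new level $1/\lambda-1/\gamma_0>0$, distinct from the existing ones, strictly increases $\max_f\psi$ near $\gamma_0$. Hence $V_F>V_{F-1}$, and no level of a maximizer can be deleted without loss. Its levels are therefore finite and distinct, and its cells have positive probability. These conditions are open. Compactness makes them uniform on $\{h\ge V-\epsilon_0\}$ for small $\epsilon_0$.

For $p<p'$,
$$\frac\partial{\partial\gamma}\big[\psi(\gamma,p')-\psi(\gamma,p)\big]=\frac{p'-p}{(1+\gamma p)(1+\gamma p')}>0.$$
So the cells are ordered intervals. Their thresholds are uniformly bounded, because the top cell has probability at least $\epsilon_0$. The displayed derivative is thus bounded below within distance 1 of a threshold. By concavity of $\psi$ in $p$, the best wrong level on either side is the adjacent one. This gives (2). ∎

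## Appendix B: Proof of Lemma 3

Use (5) on the whole horizon, at the actual gains and feedback. For a set $a$ of packets, let $\pi_t^a=\pi_t(\cdot\mid w_a=W_a)$ and
$$\imath_t^a=-\frac1L\ln\sum_w\pi^a_{t-1}(w)\Lambda_t(w).$$
Bayes' rule gives
$$\imath_t-\imath_t^a=\frac1L\ln\frac{\pi_t(w_a=W_a)}{\pi_{t-1}(w_a=W_a)}.\tag{19}$$
Let $A$ be the delivered set. The following hold with high probability, simultaneously for all $t$ and all $2^{o(L)}$ sets $a$.

*(i) $\imath_t\le C_t+o(1)$.* Consider the white Gaussian densities of variance $1+\gamma_tj/L$, for $0\le j\le\lceil\kappa L\rceil$. By Markov's inequality, with high probability none exceeds $e^{\sqrt L}$ times the conditional density of $Y_t$ given $(\gamma^t,Y^{t-1})$, at the observed value. Take $j=\lceil Lp_t\rceil$. The claim follows because $\|Z_t\|^2/L\to1$ and $\|Y_t\|^2/L-(1+\gamma_tp_t)\to0$ in probability.

*(ii) $\imath_t^a\ge-o(1)$.* The noise $Z_t$ is independent of $\pi^a_{t-1}$, $D_t$ and $\gamma_t$, and $\Lambda_t(w)$ has conditional mean one. Apply Markov's inequality and a union bound.

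*(iii) The sum of $\pi^a_{t-1}(w)\Lambda_t(w)$ over the $w$ with $\gamma_t\|D_t(w)\|^2\ge\epsilon L$ is at most $e^{-\epsilon^2L/50}$.* For such $w$, averaging over $Z_t$ gives
$$\mathbb E\big[\Lambda_t(w)1\{\|Z_t\|^2\le(1+\tfrac\epsilon2)L\}\big]=\Pr\big[\|Z_t-g_tD_t(w)\|^2\le(1+\tfrac\epsilon2)L\big].$$
By Chernoff's bound with parameter $s=\epsilon/4$, this is at most
$$\exp\Big(L\Big[s\big(1+\tfrac\epsilon2\big)-\ln(1+s)-\frac{s\epsilon}{1+s}\Big]\Big)\le e^{-\epsilon^2L/25}.$$
Apply Markov's inequality and a union bound again.

*(iv) The delivered packets are correct, and $\pi_T(w_A=W_A)\ge e^{-\sqrt L}$.* This follows from reliability and (3).

Let $\mathcal E$ be the event that (i)–(iv) hold, and define
$$\ell_t=1_{\mathcal E}\big([C_t-\imath_t]^++[\imath_t^A]^+\big).$$
Summing (19) gives $R\le\sum_t(\imath_t-\imath_t^A)+L^{-1/2}$ on $\mathcal E$. Hence $R+\sum_t\ell_t\le\sum_tC_t+o(1)$ there. Since $R$ is bounded, (4) follows. The bound on $|\imath_t-C_t|$ follows from (i).

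Suppose that $\mathcal E$ holds and $\ell_t\le\epsilon^2/100$. By (iii), under $\pi_t^A$ the slot-$t$ codeword lies within $\sqrt{\epsilon L/\gamma_t}$ of $X_t$ with probability above $1/2$.

Under $\pi_t$, packets not yet opened are independent of the opened ones. The law of this codeword therefore depends only on $\pi_t$ and on the delivered packets opened by slot $t$. The receiver knows these by the deadline. Let $\hat X_t$ be any codeword whose ball of radius $\sqrt{\epsilon L/\gamma_t}$ has mass above $1/2$ under the law it computes, or zero if there is none. Two such balls intersect, so $\gamma_t\|X_t-\hat X_t\|^2\le4\epsilon L$. ∎

## Appendix C: Proof of Theorem 6(a)

By monotonicity, assume $M=2k$. Constants here depend on $n$ but not on $k$ or $F$. Put $\phi(g)=\ln(1+g^2P)$. Lemma 3 remains true with $C_t$ replaced by $\phi(g_t)$, if the difference is added to $\ell_t$.

If a scheme has gap $\Delta$, some window of $(n+1)k$ slots has expected total loss at most $(n+1)k\Delta+o(1)$. Let $q=\Pr[1\le g_t\le2]^n$, and take any $\delta>4(n+1)k\Delta/q$. It suffices to prove $\delta\ge cF^{-(1+1/n)k}$. We may assume that $\delta F^k$ is below any prescribed constant.

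For $1\le i\le n$, *mark* the slot $s_i=(i-1)k+1$. Its deadline is $t_i=(i+1)k$, and the last marked slot up to $t_i$ is $s_{\min\{i+1,n\}}$. Put $c_0=\min_{[1,2]}\phi'$ and $\zeta=c_0/(8n)$. Choose $\epsilon$ so that (7) gives $|\alpha_u|\le\zeta$ for $r=4\sqrt\epsilon$ and $g_u\le2$.

Call $g$ *$i$-good* for $(\omega,b)$ if the following hold.

1. In the marked slots up to $t_i$, the amplitudes lie in $[1,2]$ and $\|Z_u\|\le2\sqrt L$.
2. $|I_{t_i}(g)-\sum_{u\le t_i}\phi(g_u)|\le\delta$.
3. $\pi_{t_i}(S_i)\ge e^{-\sqrt L}$, where $S_i=\{w:\|D_{s_j}(w)\|\le4\sqrt{\epsilon L}\text{ for all }j\le i\}$.

This property depends only on $\omega$, $g^{t_i}$ and $b^{t_i}$. The window loss exceeds $\delta/2$ with probability at most $q/2$. Using Lemma 3 and (3) as in Section IV-C, the actual gains are $i$-good for all $i$ with probability at least $q/2-o(1)$.

Apply Lemma 4 with $S_i$. Write $\xi_i(g)=\alpha_{s_{i+1}}-\phi'(g_{s_{i+1}})$ for $i<n$, and $\xi_n=0$. All $\beta_u$ are at most $4P$.

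Let $g,g'$ be $i$-good for the same $(\omega,b)$ and agree in the unmarked slots. Put $v_j=g'_{s_j}-g_{s_j}$ and $v_{n+1}=0$. Then (6) and Taylor's formula give, for large $L$,
$$\sum_{j\le i}\big[\phi(g'_{s_j})-\phi(g_{s_j})\big]\le3\delta+\zeta\sum_{j\le i}|v_j|+\xi_i(g)v_{i+1}+K_2\|v\|_1^2,\tag{20}$$
with a constant $K_2$.

**The numbers $\xi_i$ are usually small.** Fix $i<n$, $\omega$, and all amplitudes except $g_{s_{i+1}}$. This fixes the feedback before $s_{i+1}$ and leaves $F^k$ possibilities for $b^{t_i}$. Fix one of them.

Consider two $i$-good points at distance $y\le\zeta/(2K_2)$, both with $\xi_i>\zeta$. Applying (20) from the larger to the smaller gives $0\le3\delta-\zeta y+K_2y^2$. Hence $y\le6\delta/\zeta$. The case $\xi_i<-\zeta$ is symmetric.

Covering $[1,2]$ by intervals of length $\zeta/(2K_2)$ shows that the $i$-good points with $|\xi_i|>\zeta$ have measure at most $K\delta$. The actual gains are such a point with probability at most $KF^k\delta$. Thus, with probability at least $q/4$, they are $i$-good with $|\xi_i|\le\zeta$ for every $i$.

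**Such points have small volume.** Fix $\omega$, the whole sequence $b$, and the unmarked amplitudes. Take two such points with $\|v\|_1\le\zeta/K_2$. Applying (20) in both directions bounds the absolute value of each partial sum on its left side by $3\delta+2\zeta\|v\|_1$. Subtracting consecutive partial sums and adding over $i$ gives
$$c_0\|v\|_1\le2n\big(3\delta+2\zeta\|v\|_1\big).$$
Therefore $\|v\|_1\le12n\delta/c_0$. Covering $[1,2]^n$ by a fixed number of small cubes shows that these points have volume at most $K\delta^n$.

There are $F^{(n+1)k}$ sequences $b$, and the amplitude density is bounded on $[1,2]$. Hence $q/4\le KF^{(n+1)k}\delta^n$, as required. ∎

## Appendix D: Protocols for Theorem 6(b) and (c)

Here $C_t=\ln(1+\gamma_tP)$ has mean $\bar C$, and a slot is *typical* if $C_t\in[C_-,C_+]$. The *deficit* of a batch is its size minus the information it has received. End effects vanish as the number of frames grows.

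### A. Part (b)

Let $k=\lceil M/2\rceil$, $C_\pm=F^{\pm\epsilon}$ and $G=\lfloor F^{1-3\epsilon}\rfloor$, for small $\epsilon>0$. For large $F$, one symbol can hold a coarse index with at most $C_+/C_-+2$ values and a fine index in $\{0,\dots,G\}$.

One batch is opened in each frame of $k$ slots, and it gains a packet in every slot of that frame. The part of each slot not used for the previous batch encodes the current batch as it then stands. Assume first that all slots are typical.

In the first $k-1$ slots, the coarse index selects the new packet's size. It is the least multiple of $C_-$ that keeps the deficit nonnegative, so the deficit stays at most $C_-$. In slot $k$, which serves only the current batch, the fine index selects the least such multiple of $C_+/G$. The deficit is then at most $u=C_+/G$.

In each of the first $k-1$ slots of the next frame, the fine index $f$ assigns the share $fu/(GC_-)$ to this batch. The receiver rounds down to avoid overshoot, and both sides then replace $u$ by $uC_+/(GC_-)$. In the last of these slots it rounds up instead. If $k=1$, it simply rounds the packet size down.

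The deficit was nonnegative after each earlier slot and is now nonpositive. Hence every final segment of the batch has received at least its size, and Lemma 2 applies. The delay is at most $2k-1\le M$, and the waste is at most $F^{-k+O(\epsilon)}$.

An atypical slot spoils at most two batches. Its probability decays faster than any power of $F$, so its effect is negligible by Cauchy–Schwarz. Letting $\epsilon\to0$ proves (b).

### B. Part (c)

Choose $0<C_-<\bar C<C_+$ so that a slot is atypical with probability $q<1/4$. Fix $\delta\in(0,1/4)$ and $n\ge1$. Put
$$k=\lfloor M/2\rfloor,\qquad m=\lceil\delta k\rceil,\qquad d=\frac{mC_-^2}{8C_+},\qquad\rho=\frac{C_+}{C_++(F-1)C_-}.$$

One packet is opened per frame of $k$ slots. It receives whatever part of each slot is not requested for the previous packet, whose running deficit is $z$. If $z\notin(0,4d]$ at the start of a frame, the receiver treats it as zero and requests nothing. The frame has four steps.

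1. In the first slot the receiver reports whether $z\le2d$. The new packet has size $k\bar C+d$ if so, and $k\bar C-d$ otherwise.
2. In each of the next $m$ slots it requests the share $C_-/C_+$ whenever this leaves $z$ positive. Both sides then set $u=C_-$.
3. There follow $N=\lfloor(k-2m-1)/(n+1)\rfloor$ rounds of $n+1$ slots. In slot $i\le n$ of a round, the receiver requests the share $f\rho^iu/C_+$, with the largest $f\le F-1$ that leaves $z$ positive. In the last slot it reports whether $z\le\rho^nu$. If so, $u$ is replaced by $\rho^nu$.
4. Among the last $m$ slots, it requests the share $u/C_-$ in the first typical one.

Call a frame *normal* if its total information is within $d/2$ of $k\bar C$, and at least half the slots in each of steps 2 and 4 are typical. Consider a normal frame.

Step 2 ends with $z\le C_-$. Otherwise every typical slot would have been requested, removing at least $4d$ from $z$. Thus $z\le u$ from then on.

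In step 3, a typical slot reduces a deficit of at most $\rho^{i-1}u$ to at most $\rho^iu$. If $f<F-1$, this holds because one more increment would exhaust $z$. If $f=F-1$, it follows from the definition of $\rho$. So each round with $n$ typical slots reduces $u$ by the factor $\rho^n$.

Step 4 completes the packet with waste at most $C_+u/C_-\le C_+$. For large $k$ we have $C_+\le d/2$. The rule in step 1 then leaves the new packet with a deficit in $(0,4d]$.

A packet whose two frames are normal is therefore decoded. The expected waste on this event is at most
$$C_+\big[1-(1-q)^n(1-\rho^n)\big]^N.\tag{21}$$
A frame is abnormal with probability at most
$$2(4q)^{m/2}+\Pr\Big[\Big|\sum_{t=1}^kC_t-k\bar C\Big|>d/2\Big].\tag{22}$$
By Hölder's inequality, the information lost through abnormal frames has at least the exponential decay rate of (22). Both (21) and (22) decay exponentially in $k$, so the exponent is positive.

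Finally, let $P\to\infty$ with $C_\pm=(1\pm\delta)\bar C$. Since $\gamma$ has a bounded density and a finite mean, $\mathbb Ee^{|C_t-\bar C|/2}$ is bounded uniformly in $P\ge1$. Hence $q\to0$, and the last term of (22) is at most $K^ke^{-d/4}$, with $d/k\to\infty$. The exponent of (22) thus tends to infinity. That of (21), per unit of $M$, tends to
$$\frac{1-2\delta}2\cdot\frac n{n+1}\,\ln\Big(1+(F-1)\frac{1-\delta}{1+\delta}\Big).$$
Letting $\delta\to0$ and $n\to\infty$ gives $\frac12\ln F$. ∎
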